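\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[A short proof of duality for repulsive costs]
{A short proof of duality for Multi-marginal Optimal Transport with repulsive costs in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the duality theorem of Gerolin, Kausamo and Rajala for multi-marginal
optimal transport with repulsive costs that may be unbounded both above and below. It uses only
finite linear programming and basic facts on weak convergence of measures. The optimal plan and the
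Kantorovich potential come from a single passage to the limit. The same argument allows the
concentration threshold $1/(N(N-1)^2)$ to be replaced by the optimal one, $1/N$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\rho$ be a Borel probability measure on a Polish space $(X,d)$, let $N\ge2$, and let
$\Gamma(\rho)$ be the set of probability measures on $X^N$ each of whose marginals is $\rho$. This
note concerns the multi-marginal optimal transport problem
\begin{equation}\label{eq:primal}
\inf_{\gamma\in\Gamma(\rho)}\int_{X^N}c\,\d\gamma,
\qquad c(x_1,\dots,x_N)=\sum_{1\le i<j\le N}f(d(x_i,x_j)),
\end{equation}
where $f$ is continuous, decreasing and infinite at the origin. It may also tend to $-\infty$ at
infinity, as $f=-\log$ does. The Kantorovich dual of \eqref{eq:primal} is
\begin{equation}\label{eq:dual}
\sup\bigg\{N\int_Xu\,\d\rho~\bigg|~u\in L^1_\rho(X),\
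\sum_{i=1}^Nu(x_i)\le c(x_1,\dots,x_N)\ \ \rho^{\otimes N}\text{-a.e.}\bigg\}.
\end{equation}
Gerolin, Kausamo and Rajala \cite[Theorem 4.1]{GKR} showed that, under a concentration condition and
a tail condition on $\rho$, the two values agree and both are attained. Our purpose is to prove
their theorem in a simpler way.

\subsection{A brief review of the literature}

With the Coulomb cost, problem \eqref{eq:primal} describes the strong-interaction limit of Density
Functional Theory. It goes back to Seidl \cite{Sei}, and was recognized as a transport problem by
Buttazzo, De Pascale and Gori-Giorgi \cite{BDG} and by Cotar, Friesecke and Kl\"uppelberg
\cite{CFK}. A survey is \cite{DGN}.

Kellerer's theorem on the existence of dual maximizers \cite{Kel} requires $c$ to be dominated by a
sum of integrable functions of one variable, which excludes singular costs. De Pascale \cite{DeP}
treated the Coulomb cost with non-atomic marginals. Buttazzo, Champion and De Pascale \cite{BCD}
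treated non-negative repulsive costs when the concentration of $\rho$ is below $1/(N(N-1)^2)$. For
non-negative costs, the sharp threshold $1/N$ for the finiteness of \eqref{eq:primal} is due to
Bindini \cite{Bin} and to Colombo, Di Marino and Stra \cite{CDS}, who also study the potentials.

\subsection{Kantorovich duality}

The existence proofs in \cite{DeP,BCD,GKR} all rest on showing first, by rearranging mass, that
optimal plans avoid the set where two points collide. In \cite{BCD} this allows one to truncate the
singularity and apply Kellerer's theorem. In \cite{GKR} an optimal plan is restricted to bounded
sets, the cost is truncated from below, and \cite{BCD} is applied to each restricted problem. The
resulting potentials are represented as $c$-transforms, normalized, and bounded on both sides. A
diagonal argument and Mazur's lemma then give the maximizer. We know of no other proof in this
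generality.

None of these steps is needed here. They are replaced by two observations.
\begin{enumerate}
\item Testing the dual constraint at one greedily chosen configuration bounds the maximum of any
admissible function in terms of its mean (Lemma \ref{lm:bound}). No transport plan is involved.
\item An upper bound is enough for compactness. If discrete potentials satisfy $u_n\le M$, the
discrete plans can be lifted to their graphs in $X\times[-\infty,M]$. There the dual constraint and
the equality in it are closed conditions, so both pass to the limit.
\end{enumerate}
The existence of a plan of finite cost and the existence of a minimizer come out of the same limit.

Several ingredients have precedents. Linear programming is used for this problem in \cite{DeP},
following \cite{Kel}. That admissible functions are bounded above is observed in
\cite[Section 3]{DeP}, also by testing at separated points, but with a constant that depends on the
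function in an uncontrolled way. Lemma \ref{lm:bound} is a uniform version of that observation.
Discretizing the marginals and passing to the limit in the supports is a classical route to duality;
see the proof of \cite[Theorem 5.10]{Vil}. Replacing a function by a measure on its graph is the
idea of Young measures \cite{You}. For continuous potentials, the passage from an almost everywhere
constraint to one on the support appears in \cite[Section 3.1]{BBCD}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the assumptions and the textbook facts that we use.
Section \ref{sec:finite} treats finitely supported marginals. The duality theorem,
Theorem \ref{thm:dual}, is stated and proved in Section \ref{sec:duality}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General assumptions}

Balls $B(x,r)$ are open. The function $f\colon[0,\infty[\,\to\R\cup\{+\infty\}$ satisfies
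\begin{align}
&f\text{ is finite, continuous and non-increasing on }]0,\infty[,\tag{F1}\\
&f(0)=\lim_{t\to0+}f(t)=+\infty.\tag{F2}
\end{align}
(The value $f(0)=+\infty$ is implicit in \cite{GKR}.) Thus $c$ is a continuous map from $X^N$ to
$]-\infty,+\infty]$. On the marginal we assume that
\begin{equation}\tag{A}
\lim_{r\to0}\sup_{x\in X}\rho(B(x,r))<\frac1N,
\end{equation}
and that, for some $o\in X$ and $r_0>0$,
\begin{equation}\tag{B}
\int_{X\setminus B(o,r_0)}f(2d(x,o))\,\d\rho(x)>-\infty.
\end{equation}
These are the hypotheses of \cite{GKR}, except that (A) is required there with the constant
$1/(N(N-1)^2)\le1/N$.

Condition (B) enters only through the function
\[
g(x)=(N-1)\max\{0,-f(2d(x,o))\}.
\]
It is finite, continuous and non-negative, it vanishes at $o$, and it is $\rho$-integrable by (B).
From $d(x,y)\le\max\{2d(x,o),2d(y,o)\}$ we get $f(d(x,y))\ge-(g(x)+g(y))/(N-1)$. Summing over pairs
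gives
\begin{equation}\label{eq:lower}
c(x_1,\dots,x_N)\ge-\sum_{i=1}^Ng(x_i)\qquad\text{on }X^N.
\end{equation}
In particular $C(\gamma):=\int c\,\d\gamma$ is well defined in $]-\infty,+\infty]$ for every
$\gamma\in\Gamma(\rho)$. We write $\mathcal F$ for the class of functions competing in
\eqref{eq:dual}, and $D(u):=N\int u\,\d\rho$. A function $u$ is called \emph{admissible on} a set
$F\subset X$ if
\begin{equation}\label{eq:adm}
\sum_{i=1}^Nu(x_i)\le c(x_1,\dots,x_N)\qquad\text{for all }x_1,\dots,x_N\in F.
\end{equation}

\subsection{Linear programming and weak convergence}

We use the following three facts.

\smallskip\noindent
(LP) \emph{Duality in linear programming} \cite[Chapter 7]{Sch}. Let
$P=\{u\in\R^m\mid\ell_k\cdot u\le c_k\text{ for all }k\}$ be a non-empty set defined by finitely
many inequalities, and let $u\mapsto b\cdot u$ be bounded above on $P$. Then this function has a
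maximizer $u\in P$, and $b=\sum_k\lambda_k\ell_k$ with numbers $\lambda_k\ge0$ that vanish unless
$\ell_k\cdot u=c_k$.

\smallskip\noindent
(P) \emph{Prokhorov's theorem} \cite[Section 5]{Bil}. A family of probability measures on a Polish
space is weakly relatively compact if and only if it is tight.

\smallskip\noindent
(S) \emph{Supports under weak limits.} If $\nu_n\rightharpoonup\nu$ are probability measures on a
Polish space, then each $z\in\spt\nu$ is the limit of a sequence $z_n\in\spt\nu_n$. Indeed,
$\liminf_n\nu_n(B(z,\varepsilon))\ge\nu(B(z,\varepsilon))>0$ for every $\varepsilon>0$, so the
distance from $z$ to $\spt\nu_n$ tends to zero.

\section{Monge-Kantorovich problem on finite sets}\label{sec:finite}

Throughout this section $\sigma$ is a probability measure with finite support $F\subset X$, and
$r>0$ and $\kappa$ are such that
\begin{equation}\label{eq:small}
\sigma(B(x,r))\le\kappa<\frac1N\qquad\text{for all }x\in X.
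\end{equation}
We put $K=\frac{N-1}{2}f(r)$, so that $c\le NK$ whenever all mutual distances are at least $r$.

\begin{lemma}\label{lm:bound}
If $u\colon F\to\R$ is admissible on $F$, then
\[
\int u\,\d\sigma\le K\qquad\text{and}\qquad
\max_Fu\le K+\frac{N-1}{1-N\kappa}\Big(K-\int u\,\d\sigma\Big).
\]
\end{lemma}

\begin{proof}
Let $w=u-K$. For $k=1,\dots,N$ in turn, choose a maximum point $x_k$ of $w$ on
\[
F_k=F\setminus\bigcup_{j<k}B(x_j,r),
\]
a set which is non-empty by \eqref{eq:small}. The values $a_k=w(x_k)$ satisfy
$\max_Fw=a_1\ge\dots\ge a_N$. The points $x_k$ have mutual distances at least $r$, so admissibility
gives $\sum_ka_k\le0$. In particular
\begin{equation}\label{eq:a}
a_N\le0\qquad\text{and}\qquad a_1\le-(N-1)a_N.
\end{equation}
We have $w\le a_N$ on $F_N$. Any other point of $F$ lies in $F_k\cap B(x_k,r)$ for some $k<N$, and
there $w\le a_k$. Hence $w\le a_N+\sum_k(a_k-a_N)\mathbf 1_{B(x_k,r)}$ on $F$, and
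\[
\int w\,\d\sigma\le a_N+\kappa\sum_{k=1}^N(a_k-a_N)\le(1-N\kappa)\,a_N.
\]
Together with \eqref{eq:a}, this gives $\int w\,\d\sigma\le0$ and
$a_1\le-\frac{N-1}{1-N\kappa}\int w\,\d\sigma$, which are the two claims.
\end{proof}

\begin{proposition}\label{prop:finite}
There exist $\gamma\in\Gamma(\sigma)$ and a function $u\colon F\to\R$, admissible on $F$, such that
equality holds in \eqref{eq:adm} on $\spt\gamma$, and $\int u\,\d\sigma\ge-\int g\,\d\sigma$.
\end{proposition}

\begin{proof}
We maximize $N\int u\,\d\sigma$ over the functions $u\in\R^F$ that are admissible on $F$. There is
one linear constraint for each point of $F^N$ at which $c$ is finite. The function $-g$ is
admissible by \eqref{eq:lower}, and the objective is bounded above by Lemma \ref{lm:bound}. So (LP)
provides a maximizer $u$, which necessarily satisfies $\int u\,\d\sigma\ge-\int g\,\d\sigma$, and
multipliers $\lambda(x_1,\dots,x_N)\ge0$ with
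\[
\sum_{(x_1,\dots,x_N)\in F^N}\lambda(x_1,\dots,x_N)\,(\delta_{x_1}+\dots+\delta_{x_N})=N\sigma.
\]
Thus $\lambda$ is a probability measure whose marginals have average $\sigma$. By (LP) it is carried
by the set where \eqref{eq:adm} is an equality. This set is invariant under permutations of the
coordinates, so we may take for $\gamma$ the average of $\lambda$ over these permutations.
\end{proof}

\section{Duality Theory for log-type cost functions}\label{sec:duality}

\begin{theorem}\label{thm:dual}
Let $(X,d)$ be a Polish space, let $f$ satisfy {\rm(F1)} and {\rm(F2)}, and let $\rho$ satisfy
{\rm(A)} and {\rm(B)}. Then
\[
\min_{\gamma\in\Gamma(\rho)}C(\gamma)=\max_{u\in\mathcal F}D(u),
\]
and this value is finite. The maximum is attained by a function $u\colon X\to[-\infty,+\infty[$
which is upper semicontinuous, bounded above, and admissible on all of $X$.
\end{theorem}

We begin with the inequality $D\le C$. It needs an argument, because a plan may be singular with
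respect to $\rho^{\otimes N}$.

\begin{lemma}\label{lm:weak}
For all $v\in\mathcal F$ and $\gamma\in\Gamma(\rho)$ we have $D(v)\le C(\gamma)$.
\end{lemma}

\begin{proof}
Take a real-valued Borel representative of $v$, and let $\nu=(\Id,v)_\sharp\rho$, a measure on
$X\times\R$. The set of all $(x_i,t_i)_{i=1}^N$ with $\sum_it_i\le c(x_1,\dots,x_N)$ is closed and
has full $\nu^{\otimes N}$-measure, so it contains $(\spt\nu)^N$. Therefore $v$ is admissible on
$G=\{x\mid(x,v(x))\in\spt\nu\}$. Since $\rho(G)=1$, we have $\gamma(G^N)=1$, and we can integrate
\eqref{eq:adm} with respect to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By Lemma \ref{lm:weak}, it is enough to find $\gamma\in\Gamma(\rho)$ and $u\in\mathcal F$, with the
stated properties, such that $C(\gamma)=D(u)$.

\smallskip\noindent
\emph{Step 1: discretization.} By (A), there are $r>0$ and $\kappa<1/N$ with
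$\sup_x\rho(B(x,2r))<\kappa$. Fix a dense sequence $(y_k)$ in $X$ with $y_1=o$. Let $T_n(x)$ be the
point nearest to $x$ among those $y_k$, $k\le n$, for which $g(y_k)\le g(x)+1$, ties being broken by
the smallest index. The point $y_1$ always qualifies, so $T_n$ is a well-defined Borel map. As $g$ is
continuous, $T_n(x)\to x$ for every $x$. The finitely supported measures $\rho_n=(T_n)_\sharp\rho$
therefore converge weakly to $\rho$, and $\int g\,\d\rho_n\le1+\int g\,\d\rho$. Moreover, for $n$
large,
\[
\sup_x\rho_n(B(x,r))\le\sup_x\rho(B(x,2r))+\rho(\{y\mid d(T_n(y),y)\ge r\})\le\kappa.
\]
For these $n$, let $\gamma_n$ and $u_n$ be given by Proposition \ref{prop:finite} with
$\sigma=\rho_n$. Lemma \ref{lm:bound} yields a bound independent of $n$:
\[
u_n\le M:=K+\frac{N-1}{1-N\kappa}\Big(K+1+\int g\,\d\rho\Big).
\]

\smallskip\noindent
\emph{Step 2: passage to the limit.} On the Polish space $Y=X\times[-\infty,M]$ let
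$\mu_n=(\Id,u_n)_\sharp\rho_n$. On $Y^N$ let $\pi_n$ be the image of $\gamma_n$ under
$(x_i)_{i=1}^N\mapsto(x_i,u_n(x_i))_{i=1}^N$. Every marginal of $\pi_n$ is $\mu_n$. The sequence
$(\rho_n)$ is tight and $[-\infty,M]$ is compact, so $(\mu_n)$ and hence $(\pi_n)$ are tight. By (P),
$\pi_n\rightharpoonup\pi$ along a subsequence. Along it $\mu_n\rightharpoonup\mu$, where $\mu$ is the
common marginal of $\pi$. The projection $\gamma$ of $\pi$ to $X^N$ belongs to $\Gamma(\rho)$.

We claim that, for points $(x_i,t_i)_{i=1}^N$ of $Y^N$,
\begin{align}
t_1+\dots+t_N&\le c(x_1,\dots,x_N)\qquad\text{on }(\spt\mu)^N,\label{eq:ineq}\\
t_1+\dots+t_N&=c(x_1,\dots,x_N)\qquad\text{on }\spt\pi.\label{eq:eq}
\end{align}
By Proposition \ref{prop:finite}, these relations hold on $(\spt\mu_n)^N$ and on $\spt\pi_n$,
respectively. Both sides are continuous maps from $Y^N$ to $[-\infty,+\infty]$, so the claim follows
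from (S).

\smallskip\noindent
\emph{Step 3: the potential.} Define
\[
u(x)=\max\{t\mid(x,t)\in\spt\mu\},\qquad\text{with }\max\emptyset=-\infty.
\]
Then $u\le M$. For real $s\le M$, the set $\{u\ge s\}$ is the projection of the closed set
$\spt\mu\cap(X\times[s,M])$ along a compact factor, and is therefore closed. So $u$ is upper
semicontinuous. It is admissible on $X$: inequality \eqref{eq:adm} is trivial if some $u(x_i)$ is
$-\infty$, and follows from \eqref{eq:ineq} otherwise.

On $\spt\pi\subset(\spt\mu)^N$, identity \eqref{eq:eq} gives
\[
c(x_1,\dots,x_N)=\sum_{i=1}^Nt_i\le\sum_{i=1}^Nu(x_i)\le c(x_1,\dots,x_N).
\]
Hence $\sum_iu(x_i)=c$ holds $\gamma$-almost everywhere. Since $u$ is bounded above we may integrate
this identity, and by \eqref{eq:lower}
\[
NM\ge N\int_Xu\,\d\rho=C(\gamma)\ge-N\int_Xg\,\d\rho>-\infty.
\]
Thus $u\in L^1_\rho(X)$, so that $u\in\mathcal F$, and $D(u)=C(\gamma)$ is finite.
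\end{proof}

\begin{remark}
The constant $1/N$ in (A) cannot be increased. Under a plan of finite cost the points
$x_1,\dots,x_N$ are almost surely distinct, so the existence of such a plan forces
$N\rho(\{x\})\le1$ for every $x$. Bindini \cite{Bin} shows that the cost can be infinite even when
the largest atom has mass exactly $1/N$.
\end{remark}

\end{document}
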